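\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\PHI}{\mathrm{PHI}}
\newcommand{\NLE}{\mathrm{NLE}}
\newcommand{\JJ}{\mathrm{J}}

\begin{document}
\title{On the necessity of the parabolic Harnack inequality in the comparison of jump processes with subordinated diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which symmetric diffusions can be subordinated to a jump process with a prescribed polynomial-type jump kernel? Liu and Murugan found an integral test for diffusions that satisfy the parabolic Harnack inequality. We settle the question for arbitrary diffusions on an unbounded doubling space: a subordinator exists if and only if the diffusion satisfies the parabolic Harnack inequality and the test holds. We also determine all such subordinators. The same method shows that a near-diagonal lower bound for any one subordinated process forces the parabolic Harnack inequality for the diffusion. Finally, under the Harnack inequality, we extend the integral test to kernels with an arbitrary monotone profile.
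\end{abstract}

\section{Introduction}
Brownian motion on $\bR^n$, run with an independent $\gamma$-stable clock, is a jump process with kernel $c|x-y|^{-n-2\gamma}$. More generally, let $X$ be a symmetric diffusion with heat kernel $p_t$, and let $S$ be a subordinator with L\'evy measure $\nu$. The jump kernel of $X\circ S$ is
\begin{equation}\label{e:intro}
J(x,y)=\frac12\int_0^\infty p_t(x,y)\,\nu(dt).
\end{equation}

This formula is normally used to deduce bounds on $J$ from bounds on $p_t$. Suppose that $X$ satisfies the parabolic Harnack inequality with time scale $\psi_c$, and that $\psi_j$ has polynomial growth. Building on \cite{BKKL}, Liu and Murugan \cite[Theorem 2.3]{LM} proved that \eqref{e:intro} can be made comparable to $1/[\mu(B(x,d(x,y)))\psi_j(d(x,y))]$ exactly when
\begin{equation}\label{e:crit}
\int_0^1\frac{\psi_c(s)}{s\,\psi_j(s)}\,ds<\infty ,
\end{equation}
and that otherwise no Dirichlet form has such a kernel. Kushida \cite{Kus} extended this to processes with jumps that satisfy two-sided heat kernel bounds, and Yang \cite{Yan} obtained a version for $p$-energies. These works all assume heat kernel bounds, or the corresponding functional inequalities, for the underlying form, and polynomial growth for $\psi_j$. We study two questions.
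\begin{enumerate}[(a)]
\item If nothing is assumed about the diffusion $X$, when does a subordinator with the prescribed jump kernel exist? Can $X\circ S$ satisfy a parabolic Harnack inequality when $X$ does not?
\item What remains of the criterion \eqref{e:crit} when $\psi_j$ is only monotone?
\end{enumerate}
For (a), we show that the Harnack inequality for $X$ can be moved from the hypotheses to the conclusion. The difficulty is that \eqref{e:intro} gives one average of the semigroup, against a measure that could be purely atomic with large gaps. Neither a heat kernel nor a time scale is available at the outset. For (b), the criterion survives if one compares Dirichlet forms, and it survives for kernels when $\psi_j$ is doubling.

\section{Framework and results}

\subsection{Dirichlet forms and diffusions}
Throughout, $(M,d)$ is a complete, locally compact, separable, unbounded metric space, and $\mu$ is a Radon measure with full support. We write $V(x,r)=\mu(B(x,r))$ and \emph{always assume volume doubling}: $V(x,2r)\le C_DV(x,r)$ for all $x,r$. Closed balls are then compact, and there is $\alpha>0$ with
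\[
V(x,R)\lesssim (R/r)^\alpha V(y,r)\qquad\text{whenever } r\le R,\ d(x,y)\le R .
\]
Here $a\lesssim b$ means $a\le Cb$ with $C$ independent of points, radii, sets and functions, and $a\asymp b$ means $a\lesssim b\lesssim a$. If $M$ is connected, then all spheres are non-empty and \emph{reverse doubling} holds: $V(x,R)\gtrsim(R/r)^{\alpha'}V(x,r)$ for some $\alpha'>0$ and all $r\le R$ \cite[Exercise 13.1]{Hei}.

By a \emph{diffusion} we mean the Hunt process $X$ of a strongly local regular Dirichlet form $(\sE^c,\sF^c)$ on $L^2(M,\mu)$. We denote its generator by $\sL$, its semigroup and transition function by $P_t$, and its exit time from $U$ by $\tau_U$. Energy measures are normalized by $\Gamma(f,f)(M)=\sE^c(f,f)$, and functions in $\sF^c$ are taken quasi-continuous. The paths of $X$ are continuous up to the lifetime, and there is no killing inside $M$. See \cite{FOT} for these notions.

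A \emph{scale function} is a homeomorphism $\psi$ of $[0,\infty)$ such that, for some $0<\beta_1\le\beta_2$,
\[
(R/r)^{\beta_1}\lesssim\psi(R)/\psi(r)\lesssim(R/r)^{\beta_2}\qquad\text{for all }0<r\le R.
\]
A Dirichlet form is of \emph{pure jump type} if it equals $\iint(f(x)-f(y))^2J(dx,dy)$ for a symmetric measure $J$ off the diagonal. It satisfies $\JJ(\psi_j)$ if
\[
J(dx,dy)\asymp\frac{\mu(dx)\,\mu(dy)}{V(x,d(x,y))\,\psi_j(d(x,y))},
\]
and $\JJ(\psi_j)_\ge$ if the lower bound holds. It satisfies the \emph{tail bound} $\mathrm{TJ}(\psi_j)$ if $J(dx,dy)=J(x,dy)\mu(dx)$ with $J(x,B(x,r)^c)\lesssim1/\psi_j(r)$ for all $r>0$ and a.e.\ $x$. When $\psi_j$ is a scale function, summing over dyadic annuli shows that $\JJ(\psi_j)$ implies $\mathrm{TJ}(\psi_j)$.

\subsection{Parabolic Harnack inequality}
Let $\psi$ be a scale function. As in \cite[Definition 2.1]{LM}, $\PHI(\psi)$ means that there are $0<C_1<C_2<C_3<C_4$ and $\delta\in(0,1)$ with the following property. Every bounded non-negative function $u$ that is caloric in $(0,\psi(C_4r))\times B(x,r)$ satisfies
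\[
\operatorname*{ess\,sup}_{(\psi(C_1r),\psi(C_2r))\times B(x,\delta r)}u\ \lesssim\ \operatorname*{ess\,inf}_{(\psi(C_3r),\psi(C_4r))\times B(x,\delta r)}u .
\]
A process $Y$ satisfies the \emph{near-diagonal lower bound} $\NLE(\psi)$ if there are $c,\delta\in(0,1)$ such that, for all $r>0$ and a.e.\ $x$,
\[
\bP_x(Y_{\psi(r)}\in dy)\ge\frac{c\,\mu(dy)}{V(x,r)}\qquad\text{on }B(x,\delta r).
\]
The \emph{Poincar\'e inequality} $\mathrm{PI}(\psi)$ asks for $\Lambda>1$ such that
\[
\inf_{a\in\bR}\int_{B(x,r)}(f-a)^2\,d\mu\lesssim\psi(r)\,\Gamma(f,f)(B(x,\Lambda r))\qquad\text{for all }f\in\sF^c,\ x\in M,\ r>0.
\]
The \emph{cutoff Sobolev inequality} $\mathrm{CS}(\psi)$ asks for $\Lambda>1$ and, for each $x,r$, a function $\xi\in\sF^c$ with $0\le\xi\le1$, equal to $1$ near $\overline{B(x,r)}$ and supported in $B(x,\Lambda r)$, such that
\[
\int f^2\,d\Gamma(\xi,\xi)\lesssim\Gamma(f,f)(B(x,\Lambda r))+\frac1{\psi(r)}\int_{B(x,\Lambda r)}f^2\,d\mu\qquad\text{for all }f\in\sF^c.
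\]
We use the following known results.

\begin{theorem}\label{t:known}
Let $M$ be connected and let $\psi$ be a scale function.
\begin{enumerate}[(a)]
\item A diffusion that satisfies $\PHI(\psi)$ is conservative, satisfies $\NLE(\psi)$, and has a heat kernel with
\begin{equation}\label{e:ue}
p_{\psi(r)}(x,y)\lesssim V(x,r)^{-1}e^{-c\,d(x,y)/r}.
\end{equation}
\item A diffusion that satisfies $\mathrm{PI}(\psi)$ and $\mathrm{CS}(\psi)$ satisfies $\PHI(\psi)$.
\item A regular Dirichlet form of pure jump type, with $J(dx,dy)=J(x,dy)\mu(dx)$, that satisfies $\PHI(\psi)$ satisfies $\NLE(\psi)$.
\end{enumerate}
\end{theorem}
Part (a) follows from the equivalence of $\PHI(\psi)$ with sub-Gaussian estimates; see \cite[Theorem 3.1]{BGK} and \cite[Theorem 2.2]{LM}. Part (b) combines this equivalence with \cite[Theorem 1.2]{GHL} and \cite[Lemma 6.2]{Mur}. (The condition $\beta_1>1$ used there can be arranged by replacing $d$ with a small power of $d$.) Part (c) is contained in \cite[Theorem 1.20]{CKW}. By (a) and reverse doubling, a diffusion determines the scale function in its Harnack inequality up to $\asymp$.

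\subsection{Subordinators}
Subordinators are always independent of $X$. A subordinator $S$ with drift $a$ and L\'evy measure $\nu$ satisfies $\int(1\wedge t)\,\nu(dt)<\infty$ and
\[
\bE e^{-\lambda S_s}=e^{-s\phi(\lambda)},\qquad\phi(\lambda)=a\lambda+\int_0^\infty(1-e^{-\lambda t})\,\nu(dt).
\]
By \cite[Theorem 2.1]{Oku}, the Dirichlet form $(\sE^S,\sF^S)$ of $X\circ S$ is regular. Its killing measure has density $\int(1-P_t1)\,\nu(dt)$, and its jumping measure is
\begin{equation}\label{e:okura}
J(dx,dy)=\frac12\,\mu(dx)\int_0^\infty P_t(x,dy)\,\nu(dt)\qquad(x\ne y).
\end{equation}
In particular, if $\nu\neq0$ and $X\circ S$ is of pure jump type, then $X$ is conservative. If $a=0$, then $\sE^S(f,f)=\int\langle f-P_tf,f\rangle\,\nu(dt)$, and $\sF^S$ consists of those $f\in L^2$ for which this is finite. If in addition $X$ is conservative, the form is of pure jump type.

\subsection{Statement of the main results}
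The first theorem makes no assumption on the diffusion.

\begin{theorem}[Characterization of diffusions and subordinators]\label{t:main}
Let $X$ be a diffusion and let $\psi_j$ be a scale function. The following are equivalent.
\begin{enumerate}[(a)]
\item For some subordinator $S$, the process $X\circ S$ is of pure jump type and satisfies $\JJ(\psi_j)$.
\item For some subordinator $S$, the process $X\circ S$ is of pure jump type and satisfies $\JJ(\psi_j)_\ge$ and $\mathrm{TJ}(\psi_j)$.
\item $X$ satisfies $\PHI(\psi_c)$ for some scale function $\psi_c$, and \eqref{e:crit} holds.
\end{enumerate}
When these hold, a driftless subordinator has the property in (a), or in (b), if and only if its L\'evy measure satisfies
\begin{equation}\label{e:tail}
\nu\big((\psi_c(r),\infty)\big)\asymp1/\psi_j(r)\qquad\text{for all }r>0.
\end{equation}
\end{theorem}

The second theorem assumes nothing about the jump kernel, and allows a drift.

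\begin{theorem}[Characterization of near-diagonal lower bounds]\label{t:nle}
Let $X$ be a diffusion, $S$ a subordinator with Laplace exponent $\phi$, and $\psi$ a scale function. Then $X\circ S$ satisfies $\NLE(\psi)$ if and only if $X$ satisfies $\PHI(\psi_c)$ for a scale function $\psi_c$ such that
\begin{equation}\label{e:phi}
\phi(1/\psi_c(r))\asymp1/\psi(r)\qquad\text{for all }r>0.
\end{equation}
\end{theorem}

\begin{remark}
The implication (c)$\Rightarrow$(a) in Theorem \ref{t:main} is known \cite{BKKL,LM}, and so is the necessity of \eqref{e:crit} once $\PHI(\psi_c)$ is assumed \cite{LM}. The ``if'' part of Theorem \ref{t:nle} is a routine subordination estimate; compare \cite{GT}. What is new, to our knowledge, is the passage from $X\circ S$ back to $X$. For $S_t=t$, Theorem \ref{t:nle} says that a near-diagonal lower bound implies the sub-Gaussian upper bound. This was recently proved by Li and Sun \cite{LS}, who also allow killing and a bounded range of scales. Their device of counting disjoint annuli is used in Lemmas \ref{l:exit} and \ref{l:cutoff}.
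\end{remark}

\begin{cor}[Parabolic Harnack inequality from subordination]\label{c:main}
Let $X$ be a diffusion.
\begin{enumerate}[(a)]
\item Let $\gamma\in(0,1)$ and let $\psi_c$ be a scale function. Then $X$ satisfies $\PHI(\psi_c)$ if and only if the process generated by $-(-\sL)^\gamma$ is of pure jump type and satisfies $\JJ(\psi_c^\gamma)$.
\item If $X\circ S$ is of pure jump type and satisfies $\PHI(\psi)$, then $X$ satisfies $\PHI(\psi_c)$ with $\psi_c$ as in \eqref{e:phi}.
\item If $X\circ S$ is of pure jump type and satisfies $\JJ(\psi_j)$ for a scale function $\psi_j$, then both $X$ and $X\circ S$ satisfy a parabolic Harnack inequality.
\end{enumerate}
\end{cor}

The last theorem removes the growth conditions on $\psi_j$. It covers slowly varying, tempered and truncated kernels. For $f\in L^2$ put
\[
\sE^{\psi_j}(f)=\iint\frac{(f(x)-f(y))^2}{V(x,d(x,y))\,\psi_j(d(x,y))}\,\mu(dx)\,\mu(dy).
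\]

\begin{theorem}[Monotone profiles]\label{t:mono}
Let $X$ be a diffusion that satisfies $\PHI(\psi_c)$. Let $\psi_j:(0,\infty)\to(0,\infty]$ be non-decreasing and not identically infinite. The following are equivalent.
\begin{enumerate}[(a)]
\item Some regular Dirichlet form of pure jump type satisfies $\JJ(\psi_j)$.
\item For some driftless subordinator $S$, we have $\sF^S=\{f\in L^2:\sE^{\psi_j}(f)<\infty\}$ and $\sE^S(f,f)\asymp\sE^{\psi_j}(f)$.
\item $\displaystyle\int_0^\infty\frac{1\wedge\psi_c(s)}{s\,\psi_j(s)}\,ds<\infty$.
\end{enumerate}
If these hold and $\psi_j(2r)\lesssim\psi_j(r)$, then $S$ can be chosen so that $X\circ S$ satisfies $\JJ(\psi_j)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The connected sum of two copies of $\bR^n$, $n\ge3$, is doubling and carries stable-like processes of every index in $(0,2)$. It has non-constant bounded harmonic functions, so its Brownian motion satisfies no $\PHI(\psi_c)$. By Theorem \ref{t:main}, no subordinated Brownian motion on this manifold has a polynomial-type kernel.
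\item Volume doubling cannot be dropped from Theorem \ref{t:main}. On hyperbolic $3$-space, $p_t=(4\pi t)^{-3/2}(r/\sinh r)e^{-t-r^2/4t}$ with $r=d(x,y)$. For $\nu(dt)=t^{-3/2}dt$, formula \eqref{e:intro} gives $J=cK_2(r)/(r\sinh r)$, where $K_2$ is the modified Bessel function. Thus $\JJ(\psi_j)$ holds with $\psi_j(r)=r\vee r^{3/2}$. The Harnack inequality fails for the same reason as in (i).
\item For general $\psi_j$ one must compare forms and not kernels, since a subordinated Brownian motion on $\bR^n$ cannot have a truncated kernel. We do not determine which non-doubling $\psi_j$ allow a comparison of kernels. Nor do we claim that the Harnack inequality is necessary in Theorem \ref{t:mono}.
\end{enumerate}
\end{remark}

\section{Harnack inequality from estimates at random times}
We isolate two conditions on a function $\sigma:(0,\infty)\to(0,\infty)$, which need not be monotone. The first says that $X$ has not moved much farther than $r$ at some random time after $\sigma(r)$. The second says that $X$ has mixed at scale $r$ by time $\sigma(r)$.

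Call a pair $(E,F)$ of Borel sets \emph{admissible at $(x,r)$} if, for some $z$ with $4r\le d(x,z)\le8r$,
\[
E\subset B(x,r),\quad F\subset B(z,r),\quad\mu(E)\ge\tfrac12V(x,r/2),\quad\mu(F)\ge\tfrac12V(z,r/2).
\]
Then $F\cap B(x,2r)=\emptyset$ and $\mu(E)\asymp\mu(F)\asymp V(x,r)$. Also $2r<d(y,y')<10r$ for $y\in E$ and $y'\in F$.
\begin{itemize}
\item[(S)] There are $A\ge1$ and $c_0\in(0,1)$ such that, for each $r>0$, some probability measure $\rho_r$ on $[\sigma(r),\infty)$ satisfies
\[
Q_r(x,B(x,Ar))\ge c_0\quad\text{for a.e.\ }x,\qquad\text{where }Q_r=\int P_t\,\rho_r(dt).
\]
\item[(F)] There is $c_1>0$ such that, for each pair $(E,F)$ admissible at any $(x,r)$, some $t\in(0,\sigma(r)]$ satisfies $\langle\one_E,P_t\one_F\rangle\ge c_1V(x,r)$.
\end{itemize}

\begin{prop}\label{p:crit}
Let $M$ be connected, and suppose that $X$ and $\sigma$ satisfy {\rm(S)} and {\rm(F)}. Then $\sigma$ is comparable to a scale function, and $\PHI(\psi_c)$ holds for every scale function $\psi_c\asymp\sigma$.
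\end{prop}

\subsection{Exit times and cutoff functions}
In this subsection only (S) is assumed. Put $N=\lceil8/c_0\rceil$. Given $x\in M$ and $R,r>0$, let $R_k=R+4kAr$, and for $k\ge1$ let
\[
D_k=\{y:-2Ar\le d(x,y)-R_k<2Ar\},\qquad u_k=Q_r\one_{D_k}.
\]
The shells $D_k$ are disjoint. Hence (S) gives, almost everywhere,
\begin{equation}\label{e:uk}
u_k\ge0,\qquad\sum_ku_k\le1,\qquad u_k\ge c_0\ \text{ on }\{y:|d(x,y)-R_k|<Ar\}.
\end{equation}
By Stein's theorem, a symmetric sub-Markovian semigroup is bounded analytic on $L^p$ for $1<p<\infty$, so $\|\sL P_t\|_{p\to p}\le C_p/t$ \cite[Theorem 1.4.2]{Dav}. As $\rho_r$ is carried by $[\sigma(r),\infty)$, the function $u_k$ lies in the domain of $\sL$, and $\|\sL u_k\|_p\le C_p\,\mu(D_k)^{1/p}/\sigma(r)$. Using disjointness again,
\begin{equation}\label{e:H}
H_n:=\max_{1\le k\le n}|\sL u_k|\qquad\text{satisfies}\qquad\|H_n\|_p\le\frac{C_p\,V(x,R_n+2Ar)^{1/p}}{\sigma(r)} .
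\end{equation}
No $L^\infty$ bound on $\sL u_k$ is available, but the freedom to take $p$ large compensates for this.

\begin{lem}[Averaged exit estimate]\label{l:exit}
For every $p>1$ there is $C(p)$ such that, for all $x\in M$ and $R,r>0$,
\begin{equation}\label{e:exit}
\int_{B(x,R)}\bP_y\big(\tau_{B(x,2R)}\le2\sigma(r)\big)\,\mu(dy)\le C(p)\Big(\frac rR\Big)^pV(x,R).
\end{equation}
Moreover, $X$ is conservative.
\end{lem}
\begin{proof}
Let $n=\lfloor R/(4NAr)\rfloor$. We may assume $n\ge1$, as \eqref{e:exit} is otherwise trivial. Put $H=H_{nN}$, $Z_t=\int_0^tH(X_s)\,ds$ and $\tau_k=\tau_{B(x,R_k)}$.

We discard a properly exceptional set so that the following hold everywhere on its complement. The inequalities \eqref{e:uk} are valid \cite[Lemma 2.1.4]{FOT}, the process $Z$ is finite and continuous, and $u_k(X_t)-\int_0^t\sL u_k(X_s)\,ds$ is a martingale for $k\le nN$ \cite[\S5.2]{FOT}.

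Let $0\le j\le(n-1)N$, $d(x,y)\le R_j$ and $\eta=\inf\{t:Z_t\ge c_0/8\}$. Let $j<k\le j+N$. On $\{\tau_k<\infty\}$, continuity of paths gives $d(x,X_{\tau_k})=R_k$, so $u_k(X_{\tau_k})\ge c_0$. Optional stopping at $t\wedge\tau_k\wedge\eta$ yields
\[
u_k(y)\ge c_0\,\bP_y(\tau_k\le t\wedge\eta)-\frac{c_0}8\ge c_0\Big(\bP_y(\tau_{j+N}\le t\wedge\eta)-\frac18\Big).
\]
Sum over these $N$ values of $k$, use $\sum_k u_k(y)\le1$, and let $t\to\infty$. This gives
\[
\bP_y\big(\tau_{j+N}<\infty,\ Z_{\tau_{j+N}}<c_0/8\big)\le\frac18+\frac1{Nc_0}\le\frac14 .
\]
With $b=24/c_0$ it follows that
\[
\bE_y\big[e^{-bZ_{\tau_{j+N}}};\ \tau_{j+N}<\infty\big]\le\tfrac14+e^{-3}\le e^{-1}.
\]
By the strong Markov property at $\tau_N,\tau_{2N},\dots$, we obtain $\bE_y[e^{-bZ_{\tau_{nN}}};\tau_{nN}<\infty]\le e^{-n}$ for $y\in B(x,R)$. Since $R_{nN}\le2R$,
\[
\bP_y(\tau_{B(x,2R)}\le t)\le\bP_y\big(Z_t>n/(2b)\big)+e^{-n/2}.
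\]
Take $t=2\sigma(r)$. Jensen's inequality, the symmetry of $P_s$ and \eqref{e:H} give
\[
\int_M\bE_y[Z_t^p]\,\mu(dy)\le t^p\|H\|_p^p\le(2C_p)^pV(x,3R).
\]
By Chebyshev's inequality, the left side of \eqref{e:exit} is at most a constant times $(n^{-p}+e^{-n/2})V(x,R)$. This proves \eqref{e:exit}.

Finally, take $p>\alpha$ and let $R\to\infty$. The right side of \eqref{e:exit} tends to $0$, so $P_{2\sigma(r)}1=1$ a.e. Hence $X$ is conservative.
\end{proof}

The integration by parts in the next proof follows Andres and Barlow \cite{AB}.

\begin{lem}[Cutoff functions]\label{l:cutoff}
Let $A_1=2+4NA+2A$, $x\in M$, $r>0$ and $B=B(x,A_1r)$. There are $\xi\in\sF^c$ and $H\ge0$ with the following properties. We have $0\le\xi\le1$, $\xi=1$ on $B(x,2r)$, and $\xi$ is supported in $B$. For each $p\in(1,\infty)$ we have $\|H\|_p\le C_pV(x,A_1r)^{1/p}/\sigma(r)$. Finally,
\begin{equation}\label{e:cacc}
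\int f^2\,d\Gamma(\xi,\xi)\lesssim\Gamma(f,f)(B)+\int_Bf^2H\,d\mu\qquad\text{for all }f\in\sF^c\cap C_c(M).
\end{equation}
In particular, $\sE^c(\xi,\xi)\lesssim V(x,r)/\sigma(r)$.
\end{lem}
\begin{proof}
Take $R=2r$ and $H=H_N$. For $k\le N$, choose $\chi_k\in\sF^c\cap C_c(M)$ with $0\le\chi_k\le1$, equal to $1$ on $B(x,R_k)$ and to $0$ off $B(x,R_k+Ar)$. Put $v_k=u_k/c_0$ and $g_k=(\chi_k-v_k)_+$.

By \eqref{e:uk}, $g_k=(1-v_k)_+$ on $B(x,R_k)$, and $g_k=0$ on $\{d(x,\cdot)>R_k-Ar\}$. These two open sets cover $M$. Strong locality and the chain rule therefore give
\[
d\Gamma(g_k,g_k)=-d\Gamma(g_k,v_k),\qquad g_k\,d\Gamma(f,g_k)=-g_k\,d\Gamma(f,v_k).
\]
Applying the Leibniz rule to $\sE^c(f^2g_k,v_k)=-\langle f^2g_k,\sL v_k\rangle$, we get
\begin{align*}
\int f^2\,d\Gamma(g_k,g_k)&=\langle f^2g_k,\sL v_k\rangle-2\int fg_k\,d\Gamma(f,g_k)\\
&\le\frac1{c_0}\int_Bf^2H\,d\mu+\frac12\int f^2\,d\Gamma(g_k,g_k)+2\,\Gamma(f,f)(B).
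\end{align*}
So \eqref{e:cacc} holds for each $g_k$, and hence for $\xi=1\wedge\sum_{k\le N}g_k$. On $B(x,2r)$ we have $\sum_kg_k\ge N-1/c_0\ge1$, so $\xi=1$ there. For the last claim, take $f=1$ on $B$ in \eqref{e:cacc} and use the bound on $\|H\|_2$.
\end{proof}

\subsection{Poincar\'e inequality and the time scale}
In this subsection $M$ is connected, and both (S) and (F) hold. Deriving a Poincar\'e inequality from a lower bound on transition probabilities is an idea of Kusuoka and Stroock \cite{KS}. Since (F) only concerns large sets, we apply it to the medians
\[
m_f(x,r)=\inf\big\{a:\mu(B(x,r)\cap\{f>a\})\le\tfrac12V(x,r)\big\}.
\]
Each of the sets $\{f\ge m_f(x,r)\}$ and $\{f\le m_f(x,r)\}$ fills at least half of $B(x,r)$. Consequently,
\begin{equation}\label{e:medavg}
|m_f(x,r)-a|^2\le\frac2{V(x,r)}\int_{B(x,r)}(f-a)^2\,d\mu\qquad\text{for all }a\in\bR.
\end{equation}

\begin{lem}\label{l:median}
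There is $K>1$ such that, if $f\in\sF^c$, $d(x,y)\le2r$ and $s,s'\in[r/2,r]$, then
\[
|m_f(x,s)-m_f(y,s')|^2\lesssim\frac{\sigma(r)}{V(x,r)}\,\Gamma(f,f)(B(x,Kr)).
\]
\end{lem}
\begin{proof}
We first note that, for $U$ open and $t>0$,
\begin{equation}\label{e:lz}
\bE_\mu\big[(f(X_t)-f(X_0))^2;\ t<\tau_U\big]\le2t\,\Gamma(f,f)(U).
\end{equation}
Indeed, $X$ is conservative, so the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} applies. It gives $f(X_t)-f(X_0)=\frac12(M^f_t-M^f_t\circ\mathsf r_t)$, where $M^f$ is the martingale part of $f(X)$ and $\mathsf r_t$ is time reversal on $[0,t]$. Both $\bP_\mu$ and the event $\{t<\tau_U\}$ are invariant under $\mathsf r_t$. So the left side of \eqref{e:lz} is at most
\[
\bE_\mu\big[(M^f_{t\wedge\tau_U})^2\big]\le\bE_\mu\int_0^t\one_U(X_s)\,d\langle M^f\rangle_s=2t\,\Gamma(f,f)(U).
\]

Choose $z$ with $d(x,z)=6r$. Both $x$ and $y$ lie at distance between $4r$ and $8r$ from $z$. It therefore suffices to bound $\Delta=m_f(w,s)-m_f(z,r)$ for $w\in\{x,y\}$ and $s\in[r/2,r]$. Suppose that $\Delta\ge0$; in the other case, reverse the inequalities defining $E$ and $F$ below. The sets
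\[
E=B(w,s)\cap\{f\ge m_f(w,s)\},\qquad F=B(z,r)\cap\{f\le m_f(z,r)\}
\]
are admissible at $(w,r)$. Let $t\le\sigma(r)$ be given by (F), and let $U=B(w,2Lr)$ with $L\ge1$. By \eqref{e:exit} with $p=\alpha+1$,
\[
\bP_\mu(X_0\in E,\ \tau_U\le t)\lesssim L^{-\alpha-1}V(w,Lr)\lesssim L^{-1}V(w,r).
\]
For a large constant $L$ we thus have $\bP_\mu(X_0\in E,\ X_t\in F,\ t<\tau_U)\ge\frac12c_1V(w,r)$. Now \eqref{e:lz} gives $\frac12c_1V(w,r)\Delta^2\le2\sigma(r)\Gamma(f,f)(U)$. The lemma follows with $K=2L+2$.
\end{proof}

\begin{lem}\label{l:scale}
The function $\sigma$ is comparable to a scale function.
\end{lem}
\begin{proof}
Let $(E,F)$ be admissible at $(x,R)$, and let $t\le\sigma(R)$ be given by (F). If $t\le2\sigma(r)$, then \eqref{e:exit} with $p=2$ gives $c_1\le C(2)(r/R)^2$. Hence there is $\delta\in(0,1)$ such that
\begin{equation}\label{e:rd}
\sigma(R)>2\sigma(r)\qquad\text{whenever }r\le\delta R.
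\end{equation}

Next let $r\le R$, and let $\xi$ be the function of Lemma \ref{l:cutoff} for $(x,R)$. Take a maximal $r$-separated set containing $x$, and join two of its points if their distance is less than $2r$. As $M$ is connected and unbounded, this graph contains a self-avoiding path $x=x_0,\dots,x_n$ whose first point outside $B(x,(A_1+1)R)$ is $x_n$. By doubling, $n\lesssim(R/r)^\alpha$ and $V(x,R)\lesssim(R/r)^\alpha V(x_i,r)$ for all $i$.

We have $m_\xi(x_0,r)=1$ and $m_\xi(x_n,r)=0$. So for some $i$, Lemma \ref{l:median} gives
\[
n^{-2}\le|m_\xi(x_i,r)-m_\xi(x_{i+1},r)|^2\lesssim\frac{\sigma(r)}{V(x_i,r)}\,\sE^c(\xi,\xi)\lesssim\Big(\frac Rr\Big)^\alpha\frac{\sigma(r)}{\sigma(R)} .
\]
Thus
\begin{equation}\label{e:d}
\sigma(R)\lesssim(R/r)^{3\alpha}\sigma(r)\qquad\text{whenever }r\le R.
\end{equation}
Interpolate linearly between the values $\sigma(\delta^k)$, $k\in\mathbb Z$. By \eqref{e:rd} and \eqref{e:d}, the result is a scale function. It is comparable to $\sigma$, because $\sigma(\delta^k)\lesssim\sigma(r)\lesssim\sigma(\delta^{k+1})<\sigma(\delta^k)$ for $\delta^{k+1}\le r\le\delta^k$.
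\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
Let $\psi_c\asymp\sigma$ be a scale function with lower exponent $\beta_1$. Fix $p>1\vee(\alpha/\beta_1)$ and put $q=2p/(p-1)$. For $f\in\sF^c$, write $B=B(x,r)$, $V=V(x,r)$ and $G=\Gamma(f,f)(B(x,(K+1)r))$. We claim that
\begin{equation}\label{e:sob}
\|f-m_f(x,r)\|_{L^q(B)}^2\lesssim V^{-1/p}\psi_c(r)\,G.
\end{equation}
The proof is a telescoping argument as in \cite{HK}. Put $r_k=2^{-k}r$ and $h_k(y)=m_f(y,r_{k+1})-m_f(y,r_k)$. By \eqref{e:medavg} and Lebesgue's differentiation theorem, for a.e.\ $y\in B$,
\[
f(y)-m_f(x,r)=\big(m_f(y,r)-m_f(x,r)\big)+\sum_{k\ge0}h_k(y).
\]
By Lemma \ref{l:median}, the square of the first term is $\lesssim\psi_c(r)G/V$, and
\[
h_k(y)^2\lesssim\psi_c(r_k)\,\frac{\Gamma(f,f)(B(y,Kr_k))}{V(y,r_k)} .
\]
Fubini's theorem and doubling give $\|h_k\|_{L^2(B)}^2\lesssim\psi_c(r_k)G$ and $\|h_k\|_{L^\infty(B)}^2\lesssim2^{k\alpha}\psi_c(r_k)G/V$. Interpolating,
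\[
\|h_k\|_{L^q(B)}^2\lesssim2^{-k(\beta_1-\alpha/p)}\,V^{-1/p}\psi_c(r)\,G .
\]
Summing the norms over $k$ proves \eqref{e:sob}. By H\"older's inequality, $\mathrm{PI}(\psi_c)$ follows.

Now let $\xi$, $H$ and $B=B(x,A_1r)$ be as in Lemma \ref{l:cutoff}. Apply \eqref{e:sob}, and \eqref{e:medavg} with $a=0$, on this ball:
\[
\int_Bf^2H\,d\mu\le\|H\|_p\|f\|_{L^q(B)}^2\lesssim\Gamma(f,f)\big(B(x,(K+1)A_1r)\big)+\frac1{\psi_c(r)}\int_Bf^2\,d\mu .
\]
Together with \eqref{e:cacc}, this is $\mathrm{CS}(\psi_c)$ for $f\in\sF^c\cap C_c(M)$. It extends to $\sF^c$ by regularity and Fatou's lemma, since $\Gamma(\xi,\xi)$ charges no set of zero capacity. Theorem \ref{t:known}(b) completes the proof.
\end{proof}

Viewing $\mathrm{CS}$ as a weighted Poincar\'e inequality is in the spirit of Anttila \cite{Ant}. The last step could also be based on Eriksson-Bique's solution of the resistance conjecture \cite{Eri}; the bound on $\|H\|_p$ makes this unnecessary.

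\subsection{Proof of the main results}
We begin with two preliminary facts.

\begin{lem}\label{l:conn}
If $X$ or some $X\circ S$ satisfies $\JJ(\psi)_\ge$, $\NLE(\psi)$ or $\PHI(\psi)$ for a scale function $\psi$, then $M$ is connected.
\end{lem}
\begin{proof}
Suppose that $M$ is a disjoint union of non-empty open sets $M_1$ and $M_2$. By continuity of paths, $\langle\one_{M_1},P_t\one_{M_2}\rangle=0$ for all $t$. This contradicts $\JJ(\psi)_\ge$, by \eqref{e:okura}, and it contradicts $\NLE(\psi)$ at large scales. Next let $B$ be a ball meeting $M_1$, and apply the semigroup of the process in question to $\one_{M_1\cap B}$. The resulting caloric function vanishes on $M_2$, but at no time does it vanish a.e.\ on $M_1\cap B$. This contradicts $\PHI(\psi)$ on a large ball.
\end{proof}

The second fact is a variant of \cite[Lemma 4.2]{BKKL}.

\begin{lem}\label{l:kernel}
Let $X$ satisfy $\PHI(\psi_c)$, and let $\psi_j:(0,\infty)\to(0,\infty)$ be non-decreasing with $\psi_j(2r)\lesssim\psi_j(r)$. Let $S$ be a driftless subordinator such that, for some $L\ge2$,
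\[
\nu\big((\psi_c(r),\psi_c(Lr)]\big)\asymp1/\psi_j(r)\qquad\text{for all }r>0.
\]
Then $X\circ S$ is of pure jump type and satisfies $\JJ(\psi_j)$.
\end{lem}
\begin{proof}
By Theorem \ref{t:known}(a), $X$ is conservative, so $X\circ S$ is of pure jump type with kernel \eqref{e:intro}. Let $R=d(x,y)$. By $\NLE(\psi_c)$, $p_t(x,y)\gtrsim1/V(x,R)$ for $t\in(\psi_c(R/\delta),\psi_c(LR/\delta)]$, which gives the lower bound. By \eqref{e:ue},
\[
J(x,y)\lesssim\sum_{k\in\mathbb Z}\frac{\exp(-cL^{-k-1})}{V(x,L^kR)\,\psi_j(L^kR)}\lesssim\frac1{V(x,R)\,\psi_j(R)} .
\]
The last step uses reverse doubling for $k\ge0$, and the doubling of $V$ and $\psi_j$ for $k<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The implication (a)$\Rightarrow$(b) is immediate.

Assume (b). Then $M$ is connected and $X$ is conservative. For $(E,F)$ admissible at $(x,r)$, the bound $\JJ(\psi_j)_\ge$ and \eqref{e:okura} give
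\begin{equation}\label{e:low}
\int_0^\infty\langle\one_E,P_t\one_F\rangle\,\nu(dt)\ge3c_2\frac{V(x,r)}{\psi_j(r)}
\end{equation}
for some $c_2>0$. The integrand is at most $V(x,r)$, so letting $r\to0$ shows that $\nu$ has infinite mass. Put $\bar\nu(t)=\nu((t,\infty))$ and
\[
\theta(r)=\inf\{t>0:\bar\nu(t)\le1/\psi_j(r)\}\in(0,\infty).
\]
The function $\theta$ is non-decreasing, and by right continuity of $\bar\nu$,
\begin{equation}\label{e:quant}
\theta(r)>t\iff\bar\nu(t)>1/\psi_j(r).
\end{equation}
Let $\kappa$ be the measure on $(0,\infty)$ with $\kappa((r,\infty))=1/\psi_j(r)$. By \eqref{e:quant}, $\nu$ is the image of $\kappa$ under $\theta$.

Let $\rho_r$ be the image under $\theta$ of $\psi_j(r)\,\kappa|_{(r,\infty)}$. This is a probability measure on $[\theta(r),\infty)$, and $\rho_r\le\psi_j(r)\nu$. By $\mathrm{TJ}(\psi_j)$,
\[
Q_r(x,B(x,Ar)^c)\lesssim\psi_j(r)/\psi_j(Ar)\qquad\text{for a.e.\ }x.
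\]
As $X$ is conservative, $\theta$ satisfies (S) with $c_0=1/2$ once $A$ is large. So Lemma \ref{l:exit} applies to $\theta$.

To obtain (F), write the left side of \eqref{e:low} as $\int I(s)\,\kappa(ds)$, where $I(s)=\langle\one_E,P_{\theta(s)}\one_F\rangle$. Let $\beta_1,\beta_2$ be the exponents of $\psi_j$, and let $\varepsilon<1<K_1$. By \eqref{e:exit} with $p=\beta_2+1$, we have $I(s)\lesssim(s/r)^pV(x,r)$. Therefore
\[
\int_0^{\varepsilon r}I\,d\kappa\lesssim V(x,r)\sum_{k\ge0}\frac{(2^{-k}\varepsilon)^p}{\psi_j(2^{-k-1}\varepsilon r)}\lesssim\varepsilon\,\frac{V(x,r)}{\psi_j(r)},
\qquad
\int_{K_1r}^\infty I\,d\kappa\lesssim K_1^{-\beta_1}\frac{V(x,r)}{\psi_j(r)} .
\]
Fix $\varepsilon$ and $K_1$ so that each of these integrals is at most $c_2V(x,r)/\psi_j(r)$. By \eqref{e:low}, the integral over $(\varepsilon r,K_1r]$ is then at least $c_2V(x,r)/\psi_j(r)$. This interval has $\kappa$-measure $\lesssim1/\psi_j(r)$, so $I(s)\gtrsim V(x,r)$ for some $s\le K_1r$.

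Thus $\sigma(r)=\theta(K_1r)$ satisfies (F), and it satisfies (S) with $AK_1$ in place of $A$. By Proposition \ref{p:crit}, $\PHI(\psi_c)$ holds for a scale function $\psi_c\asymp\sigma$, and then $\psi_c\asymp\theta$. For a large constant $L$ we have $\theta(r/L)\le\psi_c(r)<\theta(Lr)$. So \eqref{e:quant} gives
\[
1/\psi_j(Lr)<\bar\nu(\psi_c(r))\le1/\psi_j(r/L),
\]
which is \eqref{e:tail}.

For any measure $\nu$ satisfying \eqref{e:tail}, choose $L$ with $\psi_c(Ls)\ge2\psi_c(s)$ for all $s$. Then
\begin{equation}\label{e:levy}
\int\big(t\wedge\psi_c(1)\big)\,\nu(dt)=\int_0^{\psi_c(1)}\bar\nu(t)\,dt\asymp\sum_{k\ge0}\frac{\psi_c(L^{-k})}{\psi_j(L^{-k})}\asymp\int_0^1\frac{\psi_c(s)}{s\,\psi_j(s)}\,ds .
\end{equation}
Our $\nu$ is a L\'evy measure, so \eqref{e:crit} holds. This proves (c) and the necessity of \eqref{e:tail}.

Assume (c), and let $\nu$ satisfy \eqref{e:tail}; for example, $\bar\nu=1/(\psi_j\circ\psi_c^{-1})$. By \eqref{e:levy}, $\nu$ is a L\'evy measure. For large $L$, \eqref{e:tail} gives $\bar\nu(\psi_c(Lr))\le\frac12\bar\nu(\psi_c(r))$, so Lemma \ref{l:kernel} applies. This proves (a) and the sufficiency of \eqref{e:tail}.
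\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nle}]
Markov's inequality, applied to $e^{-S_s/t}$ and to $1-e^{-S_s/t}$, gives
\begin{equation}\label{e:S}
\bP(S_s\le t)\le e^{1-s\phi(1/t)},\qquad\bP(S_s>t)\le2s\,\phi(1/t).
\end{equation}

Suppose that $X\circ S$ satisfies $\NLE(\psi)$. Then $M$ is connected. For $(E,F)$ admissible at $(x,r)$ and $s=\psi(10r/\delta)$, we have
\begin{equation}\label{e:flux}
\bE\langle\one_E,P_{S_s}\one_F\rangle\ge2c_1V(x,r)
\end{equation}
for some $c_1>0$. Since $E\cap F=\emptyset$, this forces $1-e^{-s\phi(\infty)}=\bP(S_s>0)\ge2c_1$ for all $s>0$. Hence $\phi(\infty)=\infty$, and $\phi$ is an increasing bijection of $(0,\infty)$. Define $\theta(r)$ by $\phi(1/\theta(r))=1/\psi(r)$.

By \eqref{e:S}, there is $K_1$ with $\bP(S_s>\theta(K_1r))\le c_1$ for $s=\psi(10r/\delta)$. So \eqref{e:flux} shows that $\sigma(r)=\theta(K_1r)$ satisfies (F).

By $\NLE(\psi)$ and doubling, there is $c_0>0$ such that $\bP_x(X_{S_{\psi(R)}}\in B(x,R))\ge2c_0$ for all $R$ and a.e.\ $x$. By \eqref{e:S}, there is $A$ with $\bP(S_{\psi(Ar)}\le\sigma(r))\le c_0$. Then (S) holds, with $\rho_r$ the law of $S_{\psi(Ar)}$ conditioned to exceed $\sigma(r)$.

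Proposition \ref{p:crit} now gives $\PHI(\psi_c)$ with $\psi_c\asymp\theta$. As $\phi(C\lambda)\le C\phi(\lambda)$ for $C\ge1$, \eqref{e:phi} follows.

Conversely, assume $\PHI(\psi_c)$ and \eqref{e:phi}. By \eqref{e:S}, for a large constant $L$,
\[
\bP\big(\psi_c(r/L)<S_{\psi(r)}\le\psi_c(Lr)\big)\ge\tfrac12 .
\]
For $t$ in this range, $\NLE(\psi_c)$ gives $p_t(x,y)\gtrsim1/V(x,r)$ when $d(x,y)<\delta r/L$. Averaging over $t=S_{\psi(r)}$ yields $\NLE(\psi)$ for $X\circ S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
(a) The $\gamma$-stable subordinator has $\bar\nu(t)=ct^{-\gamma}$. With $\psi_j=\psi_c^\gamma$, both \eqref{e:crit} and \eqref{e:tail} hold, and the function $\theta$ in the proof of Theorem \ref{t:main} is a multiple of $\psi_c$. Both implications follow.

(b) Apply Lemma \ref{l:conn}, Theorem \ref{t:known}(c) and Theorem \ref{t:nle}.

(c) For $X$ this is Theorem \ref{t:main}. The claim for $X\circ S$ then follows from \cite[Corollary 2.5]{LM}. That result says that, on a space carrying such a diffusion, every regular pure jump form with $\JJ(\psi_j)$ satisfies a parabolic Harnack inequality.
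\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mono}]
For $f\in L^2$ put
\begin{align*}
I(t)&=\langle f-P_tf,f\rangle=\frac12\iint(f(x)-f(y))^2p_t(x,y)\,\mu(dx)\,\mu(dy),\\
W(r)&=\int_M\frac1{V(x,r)}\int_{B(x,r)}(f(x)-f(y))^2\,\mu(dy)\,\mu(dx).
\end{align*}
By the spectral theorem, $I$ is finite and non-decreasing, and $I(t)/t$ is non-increasing. We claim that
\begin{equation}\label{e:W}
W(r)\asymp I(\psi_c(r))\qquad\text{for all }r>0 .
\end{equation}
Comparisons of this kind underlie the heat kernel description of Besov spaces \cite{PP}. First, $\NLE(\psi_c)$ gives $W(r)\lesssim I(\psi_c(r/\delta))\lesssim I(\psi_c(r))$. Next, \eqref{e:ue} gives
\[
I(\psi_c(r))\lesssim\sum_{k\ge0}2^{k\alpha}e^{-c2^{k-1}}W(2^kr).
\]
Here $W(2^kr)\lesssim I(\psi_c(2^kr))\lesssim2^{k\beta_2}I(\psi_c(r))$, where $\beta_2$ is the upper exponent of $\psi_c$. So for a large constant $k_0$, the terms with $k>k_0$ can be absorbed into the left side. This leaves $I(\psi_c(r))\lesssim W(2^{k_0}r)$. Replacing $r$ by $2^{-k_0}r$ and using $I(\psi_c(r))\lesssim I(\psi_c(2^{-k_0}r))$ proves \eqref{e:W}.

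By reverse doubling, doubling and the monotonicity of $\psi_j$, for every $R>0$,
\[
\int_R^\infty\frac{dr}{r\,V(x,r)\,\psi_j(r)}\lesssim\frac1{V(x,R)\,\psi_j(R)}\lesssim\int_{R/2}^\infty\frac{dr}{r\,V(x,2r)\,\psi_j(r)} .
\]
Take $R=d(x,y)$ and integrate against $(f(x)-f(y))^2\mu(dx)\mu(dy)$. This gives
\[
\int_0^\infty\frac{W(r)\,dr}{r\,\psi_j(r)}\lesssim\sE^{\psi_j}(f)\lesssim\int_0^\infty\frac{W(2r)\,dr}{r\,\psi_j(r)} .
\]
Let $\nu$ be the image of $dr/(r\psi_j(r))$ under $\psi_c$. By \eqref{e:W},
\begin{equation}\label{e:forms}
\sE^{\psi_j}(f)\asymp\int_0^\infty I(t)\,\nu(dt)\qquad\text{for all }f\in L^2 .
\end{equation}
Condition (c) says exactly that $\nu$ is a L\'evy measure. So (c) implies (b).

If (b) holds, then $\sE^{\psi_j}$ is closed and regular on $\sF^S$, by comparability. It is Markovian, and its symmetrized kernel satisfies $\JJ(\psi_j)$. So (a) holds.

If (a) holds, then $\sE^{\psi_j}(f)<\infty$ for some non-zero $f\in L^2$. As $M$ is connected and $\mu(M)=\infty$, we have $W(r)>0$ for all $r$, and hence $I(1)>0$. Since $I(t)\ge(1\wedge t)I(1)$, \eqref{e:forms} gives (c).

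The last assertion is Lemma \ref{l:kernel} with $L=2$.
\end{proof}

\end{document}
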